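\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Wh}{\widehat{\mathcal{W}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
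\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Generators and BRST cohomology of affine\\
$\Wc$-algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the BRST cohomology which defines the affine $\Wc$-algebras of $\gl_N$ over an arbitrary commutative ring, for every Jordan type and every level $k$. For a nonzero rectangular nilpotent, the elements found by Arakawa and Molev generate the zeroth cohomology exactly when the ring is torsion-free. In characteristic $p$ we supply the missing generators, and we tie the two families together by a second column-determinant, taken at the level $k^p-k$. The structure theorems extend to split reductive groups under an integrality condition. This condition admits some bad primes, and it is necessary if the derived group is simply connected.

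\medskip

{\it Mathematics Subject Classification 2020}: 17B69, 17B50

\medskip

{\it Key words}: affine W-algebra, integral form, $p$-center, Miura transformation
\end{abstract}

\section{Introduction}

The affine $\Wc$-algebra attached to a reductive Lie algebra $\g$, a nilpotent element $f$ and a level is the zeroth cohomology of a BRST complex; see \cite{ff}, \cite{krw} and \cite{kw}. It can be realized as the kernel of the differential $Q$ on a smaller vertex algebra. Over $\CC$ the higher cohomology vanishes, and the kernel has free generators labelled by a basis of the centralizer of $f$ \cite[Theorem~4.1]{kw}. For $\g=\gl_N$ and $f$ of Jordan type $(l^{\,n})$, Arakawa and Molev \cite[Theorem~3.1]{am} obtained such generators as the coefficients of a column-determinant.

Here we replace $\CC$ by an arbitrary commutative ring $R$. We find the kernel of $Q$ and all the higher cohomology, for every Jordan type in $\gl_N$ and every level, with no prime excluded. The kernel contains a freely generated subalgebra $\Wc_R$, and the BRST complex reduces to the tensor product of $\Wc_R$ with the de Rham complex of an affine space over $\ZZ$ (Theorem~\ref{thm:int}). It follows that, for $l>1$, the Arakawa--Molev theorem remains true precisely when $R$ is torsion-free. In characteristic $p$ the kernel is generated by $\Wc_R$ and an explicit central polynomial algebra. We identify their intersection with a classical $\Wc$-algebra at the level $k^p-k$ (Theorem~\ref{thm:mod}). In the rectangular case both $\Wc_R$ and this intersection are given by column-determinants (Theorem~\ref{thm:rec}).

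The first two theorems are proved for all split reductive groups under one condition on $f$, whose necessity is established in Proposition~\ref{prop:nec}. For a principal nilpotent it excludes exactly the torsion primes of the Langlands dual group (Corollary~\ref{cor:prin}). We obtain closed formulas only in the rectangular case, and we do not determine the full center of $\Wc_R$.

The closest earlier results concern modular {\it finite} $\Wc$-algebras. They are due to Premet \cite{p} for large $p$, and to Goodwin and Topley \cite{gt} under the standard hypotheses; see also \cite{gt2} for type $A$. We borrow from \cite{gt} the idea of comparing group invariants with Lie algebra invariants, and Theorem~\ref{thm:mod} is an affine counterpart of their description of the $p$-center. The integral forms of affine $\Wc$-algebras in \cite[Appendix~B]{bfn} are defined over a polynomial ring over $\CC$, where none of the torsion studied below is visible. The $p$-center of an affine vertex algebra was introduced by Arakawa and Wang \cite{aw}, and further central elements are studied in \cite{atv} and \cite{dl}.

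\section{Integral $\Wc$-algebras}
\label{sec:int}

Let $G$ be a split reductive group over $\ZZ$ with a split maximal torus $T$. Its Lie algebra $\g$ has a Chevalley basis formed by root vectors $e_a$ and a basis of the cocharacter lattice. We write $u_a$ for the root subgroups and put $h_a=[e_a,e_{-a}]$. The operators $e_a^{(r)}=(\ad e_a)^r/r!$ preserve $\g$. Fix a grading $\g=\bigoplus_{j\in\frac12\ZZ}\g_j$ defined by a rational cocharacter of $T$, and set
\[
\n=\g_{>0},\qquad \bb=\g_{\le0},\qquad \q=\g_{\le1/2}.
\]
Let $\Delta$ be the set of roots of $\n$ and $G_+$ the corresponding unipotent subgroup.

Let $\Oc$ be a principal ideal domain whose fraction field $F$ has characteristic zero. Take a linear form $\chi:\g_\Oc\to\Oc$ which vanishes on $\g_j$ for $j\ne1$, and consider the map
\[
\varphi:\q_\Oc\to\n_\Oc^*,\qquad y\mapsto\chi([\,\cdot\,,y]).
\]
We always assume that $\varphi$ is surjective over $F$. This means that the grading is good for the nilpotent element $f\in\g_F$ corresponding to $\chi$, and then $\g^\chi=\ker\varphi\subset\bb_\Oc$ is a lattice in the centralizer of $f$. Choose a graded decomposition $\q_\Oc=\g^\chi\oplus\cc$, with homogeneous bases $\{y_i\}$ of $\g^\chi$ and $\{z_i\}$ of $\cc$.

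We call $\chi$ {\it good over} $\Oc$ if $\varphi$ itself is surjective. This holds for $G={\rm GL}_N$, $\Oc=\ZZ$ and $\chi(x)=\pm\tr(fx)$, where $f$ is any nilpotent Jordan matrix. Indeed, the usual basis of the centralizer of $f$ is a basis in every characteristic, so $\ad f$ is injective on $\n$ over every field. The condition also covers every nilpotent element over an algebraically closed field of characteristic $p$ under the standard hypotheses. There the Dynkin grading is good \cite[Sec.~3]{gt}, and one lifts $\chi$ to the ring of Witt vectors.

Let $\{\kappa_i\}$ be a basis of the $\ZZ$-module of invariant symmetric bilinear forms on $\g$. Put $\kappa=\sum k_i\kappa_i$, and let $A$ be the polynomial ring over $\Oc$ in the $k_i$. Thus a commutative $A$-algebra $R$ is an $\Oc$-algebra together with a choice of level.

The BRST complex $C_A$ is the vertex superalgebra over $A$ with even generators $x\in\g$ and $\Phi_x$ ($x\in\g_{1/2}$), and odd generators $\beta_x$ ($x\in\n$) and $\gamma^a$ ($a\in\Delta$). With the notation $u[m]=u_{(m)}$, the nonzero supercommutators are
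\begin{gather*}
\big[x[m],y[n]\big]=[x,y][m+n]+m\,\delta_{m,-n}\,\kappa(x,y),\\
\big[\Phi_x[m],\Phi_y[n]\big]=\delta_{m+n,-1}\,\chi([y,x]),\qquad
\big[\beta_{e_a}[m],\gamma^b[n]\big]=\delta_{ab}\,\delta_{m+n,-1}.
\end{gather*}
These generators are {\it free}, meaning that the ordered monomials in their negative modes (with no repeated odd factors), applied to $\vac$, form a basis. Set $C_R=C_A\ot_AR$. Extend $\Phi_x$ and $\beta_x$ by zero to the other graded components of $\g$. The differential $Q$ is the zero mode of
\[
\sum_{a}\big(e_a-\Phi_{e_a}-\chi(e_a)\big)\gamma^a-\sum_{a<b}\beta_{[e_a,e_b]}\gamma^a\gamma^b,
\]
where $\Delta$ is ordered arbitrarily and the products are $(-1)$-products. Put $J^x=x+\sum_a\beta_{[x,e_a]}\gamma^a$ and
\[
I^y=J^y\quad(y\in\bb),\qquad I^x=\Phi_x+\chi(x),\quad K^x=J^x-I^x\quad(x\in\n).
\]
We will use the following standard consequences of the Wick formula; see \cite[Secs.~2 and 4]{kw}, where the signs of $\chi$ and $\Phi$ are opposite to ours. They are polynomial identities in $\chi$ and $\kappa$, so they hold over $A$. We have $Q^2=0$ and $Q\beta_x=K^x$, while
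\[
\big[K^x[m],K^y[n]\big]=K^{[x,y]}[m+n],\qquad \big[K^x[m],\beta_y[n]\big]=\beta_{[x,y]}[m+n].
\]
The $I^y$ with $y\in\bb$ generate the affine vertex algebra of $\bb$ for the form $\kappa_{\rm b}(x,y)=\kappa(x,y)+\tr_{\g/\bb}(\ad x\ad y)$. They commute with the $\Phi_x$ and act on the $\gamma^a$ through $(\g/\bb)^*$. Finally, $Q\gamma^a$ is quadratic in the $\gamma^b$, and for $y\in\q$
\begin{equation}\label{QI}
Q\,I^y=\sum_a\gamma^a[-1]\,I^{[e_a,y]}
+\sum_a\big(\kappa(e_a,y)+\tr_\n(\ad e_a\circ{\rm pr}_\n\circ\ad y)\big)\,\gamma^a[-2]\vac .
\end{equation}
Hence the $I^y$ with $y\in\q$ and the $\gamma^a$ generate a subcomplex $C_R^-$. Its part of cohomological degree zero is the vertex algebra $V_R$ generated by the $I^y$.

The reduction to $C_R^-$ used in \cite{dbt} and \cite{kw} is valid over $R$. To see this, filter $C_R$ by giving order $1$ to the $x\in\g$ and order $1/3$ to the other generators. Then $J^x$ and $K^x$ have top term $x$, so the ordered monomials in the negative modes of $K,\beta,I,\gamma$, taken in this order, form a basis. Let $\kk$ be the span of the negative modes of the $K^x$ and $\beta_x$. We get $C_R={\rm U}(\kk)\ot C_R^-$ as complexes, where the modes of $\beta$ have square zero in ${\rm U}(\kk)$. The associated graded of ${\rm U}(\kk)$ is a Koszul complex, which resolves $R$. Therefore the inclusion of $C_R^-$ and the projection
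\[
\rho:C_R\to C_R^-,\qquad\ker\rho=\kk\,C_R,
\]
induce mutually inverse maps in cohomology. In particular, $H^0(C_R)$ is
\[
\Wh_R=\{v\in V_R\mid Qv=0\}.
\]

For $a\in\Delta$, $m\ge0$ and an indeterminate $s$, put $U_{a,m}(s)=\exp\big(sK^{e_a}[m]\big)$. This operator is first defined over $A\ot\QQ$. It fixes $\vac$ and commutes with $Q$. Since the $e_a^{(r)}$ are integral, it conjugates each mode of a generator into an $A[s]$-linear combination of such modes and $1$. For instance,
\begin{equation}\label{conj}
y[-n]\mapsto\sum_{r\ge0}s^r\,(e_a^{(r)}y)[rm-n]+s\,m\,\delta_{mn}\,\kappa(e_a,y).
\end{equation}
So it acts on $C_A[s]$, and hence on every $C_R[s]$. Define
\[
\Wc_R=\{v\in\Wh_R\mid\rho\big(U_{a,m}(s)\,v\big)=v\ \text{ for all }a\in\Delta,\ m\ge0\}.
\]
The operators $K^x[m]=[Q,\beta_x[m]]$ vanish in cohomology. Hence $\Wc_R=\Wh_R$ whenever $R$ is torsion-free as an abelian group, in particular for $R=A$.

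We need a grading and a filtration. Give weight $1-j$ to $x$, $\Phi_x$ and $\beta_x$ for $x\in\g_j$, and weight $j$ to $\gamma^a$ for $e_a\in\g_j$. If a generator $u$ has weight $\delta$, then $u[-m]$ has {\it weight} $\delta+m-1$ and {\it degree} $\delta$. The weight is a grading preserved by $Q$, and the weight spaces of $C_R^-$ have finite rank. The degree defines an increasing filtration. The $(-1)$-product makes $\gr C_R$ the free supercommutative algebra on the negative modes, and the nonnegative modes act on it as zero. Write $\sigma(v)$ for the symbol of $v$ and $\bar y[-m]$ for that of $I^y[-m]\vac$. Then $\Pc_R=\gr V_R$ is the polynomial algebra in the $\bar y[-m]$, with $y$ in a basis of $\q$ and $m\ge1$.

The {\it leading term} of $v\in C_R^-$ is the part of $\sigma(v)$ having the fewest factors $\bar y[-m]$ and $\gamma^a[-m]$. It is the symbol for a finer filtration, which is finite on each weight space. By \eqref{QI}, the differential induced by $Q$ on leading terms is the derivation
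\[
Q_0:\ \bar y[-m]\mapsto\sum_a\chi([e_a,y])\,\gamma^a[-m],\qquad\gamma^a[-m]\mapsto0.
\]
Let $\Omega$ be the de Rham complex of the polynomial ring over $\ZZ$ in the variables $\bar z_i[-m]$. If $\chi$ is good over $\Oc$, then
\begin{equation}\label{grC}
(\gr C_R^-,Q_0)=R\big[\bar y_i[-m]\big]\ot_\ZZ\Omega.
\end{equation}
The next theorem lifts this decomposition to the complex itself.

\begin{thm}\label{thm:int}
Suppose that $\chi$ is good over $\Oc$. Then $\Wc_A$ contains weight-homogeneous elements $w_i$ with leading terms $\bar y_i[-1]$. For any such family and any commutative $A$-algebra $R$, the following hold.
\begin{enumerate}
\item[\rm(i)] $\Wc_R$ is a vertex algebra freely generated by the images of the $w_i$.
\item[\rm(ii)] The inclusion of $\Wc_R$ extends to an isomorphism of complexes of $R$-modules
\[
\Wc_R\ot_\ZZ\Omega\cong C_R^-.
\]
\end{enumerate}
\end{thm}

To read off the cohomology, take a monomial $\mu=v_1^{m_1}\cdots v_n^{m_n}\ne1$, where the $v_j$ are distinct variables of $\Omega$ and all $m_j\ge1$. Put $n(\mu)=n$ and $d(\mu)=\gcd(m_1,\dots,m_n)$. The complex $\Omega$ is the direct sum of $\ZZ$ and the subcomplexes
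\[
\Omega_\mu=\mu\cdot\Lambda(dv_1/v_1,\dots,dv_n/v_n).
\]
On $\Omega_\mu$ the differential is multiplication by $\sum m_j\,dv_j/v_j$, which is $d(\mu)$ times a primitive vector. So $\Omega_\mu$ is a direct sum of two-term complexes
\begin{equation}\label{two}
\ZZ u\to\ZZ u',\qquad Q_0u=d(\mu)\,u',
\end{equation}
and $\binom{n-1}{i}$ of them have $u$ in cohomological degree $i$. Writing $M[d]$ for the submodule of $M$ annihilated by $d$, we obtain the following.

\begin{cor}\label{cor:coh}
If $\chi$ is good over $\Oc$, then
\begin{align*}
\Wh_R&\cong\Wc_R\oplus\bigoplus_{\mu\ne1}\Wc_R[d(\mu)],\\
H^i(C_R)&\cong\bigoplus_{\mu\ne1}\Big(\Wc_R[d(\mu)]^{\oplus\binom{n(\mu)-1}{i}}
\oplus\big(\Wc_R/d(\mu)\Wc_R\big)^{\oplus\binom{n(\mu)-1}{i-1}}\Big),\qquad i\ge1.
\end{align*}
Suppose also that $\n\ne0$. Then the $w_i$ generate $\Wh_R$ if and only if $R$ is torsion-free, and the higher cohomology vanishes if and only if $R$ is a $\QQ$-algebra.\qed
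\end{cor}

Since $H^1(\Omega)\ne0$, the spectral sequence argument used over $\CC$ does not produce the $w_i$ over $A$. We will control their denominators by the group action. This requires three lemmas.

Regard $\Pc_R$ as the ring of functions on the space $\Yc$ of series $X\in\g^*[[t]]$ which agree with $\chi$ on $\g_{\ge1}$. Here $\bar x[-n]$ is the coefficient of $t^{n-1}$ in $X(x)$, and this makes sense for all $x\in\g$ and $n\in\ZZ$. For an $R$-linear combination $\theta$ of the $\kappa_i$, the group $G_+[[t]]$ acts on $\Yc$ by gauge transformations
\[
X^g(y)=X\big({\rm Ad}(g)\,y\big)+\theta(g^{-1}\partial_tg,\,y).
\]
The element $u_a(st^m)$ acts on functions by
\begin{equation}\label{gauge}
\bar y[-n]\mapsto\sum_{r\ge0}s^r\,\overline{e_a^{(r)}y}\,[rm-n]+s\,m\,\delta_{mn}\,\theta(e_a,y).
\end{equation}
These elements generate $G_+[[t]]$ modulo any power of $t$. Their common invariants thus form the algebra $\Pc_R^\theta$ of gauge invariants, which is the {\it classical $\Wc$-algebra} at the level $\theta$. Let $\Sc\subset\Yc$ be defined by $X(\cc)=0$. The first lemma is the gauge fixing of Drinfeld and Sokolov \cite{ds}.

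\begin{lem}\label{lem:ds}
If $\chi$ is good over $\Oc$, then restriction to $\Sc$ is an isomorphism $\Pc_R^\theta\to R\big[\bar y_i[-m]\big]$, for any $\Oc$-algebra $R$ and any $\theta$.
\end{lem}

\begin{proof}
Let $G_{\ge j}\subset G_+$ be the subgroup with Lie algebra $\g_{\ge j}$. Suppose that $g\in G_{\ge j}[[t]]$ has image $x\in\g_j[[t]]$ modulo the next subgroup. Then $X^g=X$ on $\g_{>1-j}$, while $X^g(y)=X(y)+\chi([x,y])$ for $y\in\g_{1-j}$. The pairing of $\g_j$ with $\cc\cap\g_{1-j}$ is perfect, so exactly one $x$ makes $X^g$ vanish on $\cc\cap\g_{1-j}$. By induction on $j$, each point of $\Yc$ over any $R$-algebra is moved into $\Sc$ by a unique $g$. Hence $\Yc\cong\Sc\times G_+[[t]]$.
\end{proof}

\begin{lem}\label{lem:sym}
If $v\in\Wc_R$, then $\sigma(v)\in\Pc_R^0$.
\end{lem}

\begin{proof}
The symbols of the negative modes of $K,\beta,I,\gamma$ are free homogeneous generators of $\gr C_R$. So $\rho$ preserves the filtration, and $\gr\rho$ is the algebra homomorphism killing the modes of $K$ and $\beta$. It sends $x[-n]$ to $\bar x[-n]$ for every $x\in\g$.

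If $e_a\in\g_j$, give $s$ the degree $j$. Then $U_{a,m}(s)$ preserves the filtration and induces an automorphism of $\gr C_R[s]$ which preserves $\ker\gr\rho$. The last term of \eqref{conj} has lower degree than $y[-n]$. Hence the automorphism induced on $\Pc_R[s]$ is \eqref{gauge} with $\theta=0$. Now take symbols in $\rho(U_{a,m}(s)v)=v$.
\end{proof}

If $pR=0$ for a prime $p$, then $\g_R$ is a restricted Lie algebra. Following \cite{aw}, put
\[
\Xi(x[n])=x[n]^p-x^{[p]}[np],\qquad x\in\g_R,\quad n\in\ZZ.
\]

\begin{lem}\label{lem:p}
Let $pR=0$. The operators $\Xi(x[n])$ and $\Phi_x[n]^p$ commute with all modes on $C_R$. For homogeneous $y\in\bb_R$, $x\in\n_R$ and for $n\ge1$ we have
\begin{align*}
I^y[-n]^p-I^{y^{[p]}}[-np]&=\Xi(y[-n]),\\
K^x[-n]^p-K^{x^{[p]}}[-np]&=\Xi(x[-n])-\Phi_x[-n]^p-\delta_{n1}\,\chi(x)^p.
\end{align*}
\end{lem}

\begin{proof}
The first assertion follows from $\ad(u^p)=(\ad u)^p$. No central terms arise, since $\kappa(x,[x,\cdot\,])=0$ and $np=0$ in $R$.

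For $x$ in $\bb_R$ or in $\n_R$ write $J^x=x+j^x$. The modes of $j^x$ commute with those of $\g$ and $\Phi$. They act on the modes of $\beta$ and $\gamma$ through the restricted module $\g/\bb$, respectively $\n$, and its dual. Therefore $j^x[-n]^p-j^{x^{[p]}}[-np]$ commutes with all modes. Its value on $\vac$ is an element of the exterior algebra on the negative modes of $\beta$ and $\gamma$ which is killed by all partial derivatives, so it is a scalar. This operator has degree $np\ne0$ for the grading in which $\beta[-m]$ has degree $m$ and $\gamma[-m]$ has degree $m-1$. So it is zero. Both formulas follow, because the $p$-th power is additive on commuting operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Expand $v\in V_R$ in ordered monomials in the negative modes of the $I^{y_i}$ and $I^{z_i}$, and discard those which involve some $z_i$. This defines a linear map
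\[
\pi:V_R\to R\big[\bar y_i[-m]\big].
\]
If $\pi(v)=0$, then $\sigma(v)$ vanishes on $\Sc$. By Lemmas~\ref{lem:ds} and \ref{lem:sym}, $\pi$ is therefore injective on $\Wc_R$ for every $R$.

Put $A'=A\ot_\Oc F$. Since $\Omega\ot\QQ$ resolves $\QQ$, formula \eqref{grC} shows that $\pi$ is bijective on $\Wh_{A'}$. Let $w_i\in\Wh_{A'}$ be the preimage of $\bar y_i[-1]$. It is weight-homogeneous and has leading term $\bar y_i[-1]$. Let $c\in\Oc$ be the least common denominator of its coefficients, so that $cw_i\in\Wh_A=\Wc_A$. If a prime $\varpi$ of $\Oc$ divided $c$, the reduction of $cw_i$ would be a nonzero element of $\Wc_{A/\varpi A}$ killed by $\pi$. This is impossible, so $w_i\in\Wc_A$.

Now let $\{w_i\}$ be any family as in the theorem. The ordered monomials in the $w_i[-m]$, applied to $\vac$, lie in $\Wh_A=\Wc_A$, so their images lie in $\Wc_R$. By comparing leading terms we see that $\pi$ takes them to a basis of $R[\bar y_i[-m]]$. As $\pi$ is injective on $\Wc_R$, they form a basis of $\Wc_R$. Thus $\Wc_R=\Wc_A\ot_AR$, which proves (i).

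It suffices to prove (ii) for $R=A$. By a {\it lift} of a homogeneous element of $\Omega_\mu$ we mean a weight-homogeneous element of $C_A^-$, of the same cohomological degree, with that leading term. Fix a prime $p$ and a variable $v=\bar z[-n]$, where $z=z_i$. We claim that for each $r\ge1$ the power $v^{p^r}$ has a lift $\zeta_r$ which is central in $C_A$ modulo $p^r$.

For $r=1$ use Lemma~\ref{lem:p}. If $z\in\g_{1/2}$, take $\zeta_1=\Phi_z[-n]^p\vac$. Otherwise take $\zeta_1=(I^z[-n]^p-I^{z'}[-np])\vac$, where $z'\in\bb_\Oc$ is a homogeneous representative of $z^{[p]}$. Given $\zeta_r$, put $Z=\zeta_r[-1]$. For a mode $Y$ of any element of $C_A$, the commutator formula gives $[Y,Z]=p^rY'$, where $Y'$ is a linear combination of modes. Since $Z$ commutes with $Y'$ modulo $p$,
\[
[Y,Z^p]=p^r\sum_{j=0}^{p-1}Z^jY'Z^{p-1-j}\equiv0\pmod{p^{r+1}}.
\]
So $\zeta_{r+1}=Z^p\vac$ has the required property, and the claim follows. As $Q$ is a mode, $Q\zeta_r$ is divisible by $p^r$, and $p^{-r}Q\zeta_r$ is a closed lift of $v^{p^r-1}dv$.

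Consider a summand \eqref{two} and put $d=d(\mu)$. We construct a lift $\tilde u$ of $u$ such that $Q\tilde u$ is divisible by $d$. For $d=1$ any lift will do. Otherwise, for each prime $p$ dividing $d$, let $p^r$ be the exact power of $p$ in $d$. The module $\Omega_\mu$ is spanned by products of the elements $v_j^{p^r}$ and $v_j^{p^r-1}dv_j$. Taking $(-1)$-products of the lifts just found, we get a lift $u_p$ of $u$ with $Qu_p$ divisible by $p^r$. Choose integers $c_p$ divisible by $d/p^r$ with $\sum_pc_p=1$, and set $\tilde u=\sum_pc_pu_p$.

The element $\tilde u'=d^{-1}Q\tilde u$ is then a closed lift of $u'$. Together with $\tilde1=\vac$, these choices define a chain map $\Omega\to C_A^-$. The resulting chain map
\[
\Wc_A\ot_\ZZ\Omega\to C_A^-,\qquad w\ot u\mapsto w[-1]\,\tilde u,
\]
induces the isomorphism \eqref{grC} on leading terms, so it is an isomorphism.
\end{proof}

The hypothesis on $\chi$ cannot be weakened.

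\begin{prop}\label{prop:nec}
Suppose that the derived group of $G$ is simply connected. If $\Wh_A$ contains elements $w_i$ with leading terms $\bar y_i[-1]$, then $\chi$ is good over $\Oc$.
\end{prop}

\begin{proof}
We may take $w_i$ weight-homogeneous and set all $k_j=0$. The weight of $P_i=\sigma(w_i)$ equals its degree, so $P_i$ involves only the variables $\bar y=\bar y[-1]$. Consider the matrix of functions $M_{y,a}(X)=X([e_a,y])$ on $\chi+\q^*$, with rows labelled by the $y_j$ and $z_j$ and columns by $\Delta$. Lemma~\ref{lem:sym} did not use the surjectivity of $\varphi$, and it gives
\[
\sum_y\frac{\partial P_i}{\partial\bar y}\,M_{y,a}=0.
\]
The matrix $(\partial P_i/\partial\bar y_j)$ is unitriangular for reasons of degree. Hence every row of $M$ is a combination of the rows of the square matrix $M'=(M_{z_j,a})$. Since $\varphi$ is a graded isomorphism $\cc\to\n^*$ over $F$, the polynomial $\det M'$ has degree zero. It therefore equals its value at $\chi$, which is the determinant of $\varphi|_\cc$.

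Let $\varpi$ be a prime of $\Oc$. The coroots are primitive in the cocharacter lattice. So over an algebraic closure of $\Oc/\varpi\Oc$ there is $\lambda\in({\rm Lie}\,T)^*$ with $\lambda(h_a)\ne0$ for all $a$. At $X=\chi+\lambda$ the matrix
\begin{equation}\label{tri}
\big(X([e_a,e_{-b}])\big)_{a,b\in\Delta}
\end{equation}
is triangular with diagonal entries $\lambda(h_a)$. Thus $M$, and hence $M'$, has rank $|\Delta|$ at this point. So no prime divides $\det\varphi|_\cc$.
\end{proof}

\begin{cor}\label{cor:prin}
Let the derived group of $G$ be simple and simply connected. Take the principal grading, $\chi(e_a)=1$ for all simple roots $a$, and $\Oc=\ZZ_{(p)}$. Generators $w_i$ as in Theorem~\ref{thm:int} exist if and only if the quotient of the character lattice by the root lattice has no $p$-torsion and $p$ is not in the following list:
\[
2\ \text{ for }C_n\,(n\ge3),\ D_n\,(n\ge4),\ G_2;\qquad
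2,3\ \text{ for }F_4,E_6,E_7;\qquad 2,3,5\ \text{ for }E_8.
\]
\end{cor}

The excluded primes are the torsion primes \cite{st} of the Langlands dual group. In particular, the theorem applies to ${\rm GSpin}_{2n+1}$ over $\ZZ$ and to $G_2$ over $\ZZ[1/2]$.

\begin{proof}
We must decide when $\varphi$ is surjective modulo $p$. On $\g_0$ this means that the simple roots are independent modulo $p$, which is the first condition. Now consider $\g_{<0}$. If $p$ does not divide the ratio of the squared root lengths, the invariant form identifies $\varphi$ with the maps $\ad f:\g_j\to\g_{j-1}$, $j<0$. By \cite[Sec.~2]{s}, these are all surjective exactly when $p$ is a good prime.

There remain $p=2$ in types $B$, $C$, $F_4$, and $p=3$ in type $G_2$. If $a-b$ is simple, then $\chi([e_a,e_{-b}])=\pm(r+1)$, where $r$ is the largest integer such that $a+rb$ is a root.

In type $B_n$ the positive roots are $\varepsilon_i-\varepsilon_j$ with $i<j$ and $i+j\le2n+1$, where $\varepsilon_{2n+2-j}=-\varepsilon_j$. Match $a=\varepsilon_i-\varepsilon_j$ with $b=\varepsilon_i-\varepsilon_{j-1}$. Since $a+b$ is not a root, in each height at least $2$ we get a triangular minor with diagonal entries $\pm1$.

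In type $G_2$ the spaces $\g_2,\dots,\g_5$ have rank one, and the matrices contain the entries $\pm1,\pm2,\pm1,\pm1$, respectively. So they are surjective modulo $3$.

In type $C_3$ the map $\g_{-2}\to\g_3^*$ is a $2\times2$ matrix whose row for $b=\varepsilon_1-\varepsilon_3$ is $(\pm2,0)$. So modulo $2$ there is a nonzero $x\in\g_3$ with $\chi([x,\cdot\,])=0$. The same $x$ works in $C_n$ ($n\ge3$) and $F_4$, which have a standard Levi subgroup of type $C_3$.
\end{proof}

\section{Modular $\Wc$-algebras}
\label{sec:mod}

In this section $\chi$ is good over $\Oc$ and $pR=0$ for a prime $p$. For the Chevalley basis we have $e_a^{[p]}=0$, and $h^{[p]}=h$ for its toral elements. Define an $R$-algebra homomorphism $\xi$ from $\Pc_R$ to operators on $C_R$ by
\begin{equation}\label{xi}
\xi\big(\bar e_a[-n]\big)=I^{e_a}[-n]^p,\qquad
\xi\big(\bar h[-n]\big)=I^h[-n]^p-I^h[-np],
\end{equation}
where $e_a$ and $h$ run over the Chevalley basis of $\q$. By Lemma~\ref{lem:p}, these operators commute with all modes. Applying them to $\vac$, we regard $\xi(\Pc_R)$ as a central subalgebra of $\Wh_R$.

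Define $\chi^{(p)}$ by $\chi^{(p)}(e_a)=\chi(e_a)^p$, and let $\Zc\subset\Pc_R$ be the classical $\Wc$-algebra associated with $\chi^{(p)}$ and the level
\[
\theta=\sum_i(k_i^p-k_i)\,\kappa_i.
\]
Lemma~\ref{lem:ds} applies to $\Zc$, since $\chi^{(p)}$ is the image of $\chi$ under the composite of $\Oc\to R$ with the Frobenius map. In particular, $\Zc$ is a polynomial algebra. An ordered monomial in the $w_i[-m]$, applied to $\vac$, will be called {\it restricted} if all its exponents are less than $p$.

\begin{thm}\label{thm:mod}
The map $\xi$ is injective, and
\[
\xi(\Pc_R)\cap\Wc_R=\xi(\Zc).
\]
The restricted monomials form a basis of $\Wh_R$ over $\xi(\Pc_R)$ and a basis of $\Wc_R$ over $\xi(\Zc)$.
\end{thm}

This determines all relations between the generators $w_i$ and \eqref{xi} of the kernel of $Q$.

\begin{cor}
Multiplication is an isomorphism of vertex algebras $\Wc_R\ot_{\Zc}\Pc_R\to\Wh_R$, where $\Zc$ and $\Pc_R$ are identified with their images under $\xi$.\qed
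\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
By \eqref{grC}, the leading term of an element of $\Wh_R$ lies in
\[
\ker Q_0\cap\Pc_R=R\big[\bar y_i[-m],\ \bar z_i[-m]^p\big].
\]
Let $P$ run over the monomials in the Chevalley variables of $\Pc_R$, and $M$ over the restricted monomials. The elements $\xi(P)M$ are closed, and their leading terms form a basis of this algebra. Hence they form an $R$-basis of $\Wh_R$. This proves the injectivity of $\xi$ and the assertion about $\Wh_R$.

Next we show that, for $y$ in the Chevalley basis, $n\ge1$ and $U=U_{a,m}(s)$,
\begin{equation}\label{frob}
U\,\Xi(y[-n])\,U^{-1}=\sum_{r\ge0}s^{pr}\,\Xi\big((e_a^{(r)}y)[rm-n]\big)+s^p\,m\,\delta_{mn}\,\theta(e_a,y).
\end{equation}
This expresses the equivariance of the $p$-center of the affine Lie algebra; compare \cite{aw} and \cite{dl}. The adjoint action of $u_a(st^m)$ respects the restricted structure of the loop algebra. So \eqref{conj} and Jacobson's formula for the $p$-th power of a sum give \eqref{frob} up to a scalar summand in $R[s]$. All terms are homogeneous for the $T$-weight and the power of $t$, if $s$ is assigned the weight $-a$ and the power $-m$. Hence a scalar can occur only when $y=e_{-a}$ and $n=m$.

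In that case the operators
\[
\mathsf e=e_a[m],\qquad \mathsf f=e_{-a}[-m],\qquad \mathsf h=h_a[0]+m\,\kappa(e_a,e_{-a})
\]
satisfy the relations of $\mathfrak{sl}_2$, and $U\mathsf fU^{-1}=\mathsf f+s\mathsf h-s^2\mathsf e$. The corresponding $2\times2$ matrix has square zero. The map $x\mapsto x^p-x^{[p]}$ is $p$-semilinear on $\mathfrak{sl}_2$, so
\[
(\mathsf f+s\mathsf h-s^2\mathsf e)^p=\mathsf f^p+s^p(\mathsf h^p-\mathsf h)-s^{2p}\mathsf e^p.
\]
The numbers $\kappa_i(e_a,e_{-a})$ are integers, whence $\mathsf h^p-\mathsf h=\Xi(h_a[0])+m\,\theta(e_a,e_{-a})$. This proves \eqref{frob}.

From now on the functions $\bar x[-n]$ are taken with respect to $\chi^{(p)}$. For every $x$ in the Chevalley basis of $\g$ and every $n\in\ZZ$ we have
\begin{equation}\label{rhoxi}
\rho\circ\Xi(x[-n])=\xi(\bar x[-n])\circ\rho.
\end{equation}
Indeed, for $n\le0$ both sides vanish, as $\Xi(x[-n])$ commutes with all modes and kills $\vac$. For $n\ge1$ use Lemma~\ref{lem:p}. The operators \eqref{xi} preserve both $C_R^-$ and $\kk\,C_R$, so they commute with $\rho$, while $\rho\circ K^x[-n]=0$.

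Write $v\in\Wh_R$ as $\sum_M\xi(P_M)M$, summed over restricted monomials. Let $\Xi(P_M)$ be the result of substituting $\Xi(y[-n])$ for the Chevalley variables $\bar y[-n]$ in $P_M$. By \eqref{rhoxi}, $v$ is cohomologous to the cocycle $\sum_M\Xi(P_M)M$. Since $\rho(UM)=M$, formulas \eqref{frob} and \eqref{rhoxi} yield
\[
\rho(Uv)=\sum_M\xi(P_M')\,M,
\]
where $P_M'$ is the image of $P_M$ under \eqref{gauge} with $s$ replaced by $s^p$. Thus $v\in\Wc_R$ if and only if every $P_M$ lies in $\Zc$. The remaining assertions follow.
\end{proof}

\section{Rectangular $\Wc$-algebras}
\label{sec:rec}

Now take $G={\rm GL}_N$ with $N=nl$, $\Oc=\ZZ$ and
\[
\kappa(x,y)=k\tr(xy)+k'\tr x\tr y.
\]
Divide matrices into $l\times l$ blocks of size $n$, and place the block $(i,j)$ in $\g_{j-i}$. Let $f$ have identity matrices in the blocks $(i+1,i)$ and zeros elsewhere, and put $\chi(x)=-\tr(fx)$. For $R=\CC$ and $k'=-k/N$, the algebra $\Wh_R$ is the $\Wc$-algebra of \cite{am}.

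For $i\le j$ and $1\le a,b\le n$ set $e^{ij}_{ab}=e_{(j-1)n+b,\,(i-1)n+a}\in\bb$. The centralizer $\g^\chi$ has the $\ZZ$-basis
\begin{equation}\label{cent}
y^{(r)}_{ab}=\sum_{i=1}^{l-r+1}e^{i,\,i+r-1}_{ab},\qquad 1\le r\le l,\quad1\le a,b\le n.
\end{equation}
Given $n\times n$ matrices $L^{ij}$, $i\le j$, over an associative ring, put
\[
{\rm cdet}\,L=\sum_{0=i_0<i_1<\dots<i_q=l}L^{i_0+1,\,i_1}L^{i_1+1,\,i_2}\cdots L^{i_{q-1}+1,\,i_q}.
\]
This is the column-determinant of the array with $L^{ij}$ in position $(j,i)$, with $-1$ just above the diagonal and with zeros elsewhere.

Let $E^{ij}$ be the matrix with entries $I^{e^{ij}_{ab}}$. Put $\alpha=k+n(l-1)$, and let $\tau$ satisfy $[\tau,u[-m]]=m\,u[-m-1]$. The elements $W^{(r)}_{ab}\in V_A$ of Arakawa and Molev are the entries of the matrices defined by
\[
{\rm cdet}\big(\delta_{ij}\,\alpha\tau+E^{ij}[-1]\big)=\sum_{r=0}^lW^{(r)}(\alpha\tau)^{l-r},
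\]
applied to $\vac$. We use the same notation for their images in $V_R$.

If $pR=0$, we introduce a second determinant. Let $X^{ij}(t)$ be the matrix with entries
\[
X^{ij}_{ab}(t)=\sum_{m\ge1}\Big(E^{ij}_{ab}[-m]^p-\delta_{ij}\delta_{ab}\,E^{ij}_{ab}[-mp]\Big)\,t^{m-1}.
\]
Let $\partial$ be a variable satisfying $[\partial,P(t)]=(k^p-k)P'(t)$, and write
\[
{\rm cdet}\big(\delta_{ij}\,\partial+X^{ij}(t)\big)=\sum_{r=0}^lZ^{(r)}(t)\,\partial^{\,l-r}.
\]

\begin{thm}\label{thm:rec}
Let $R$ be any commutative ring and $k,k'\in R$.
\begin{enumerate}
\item[\rm(i)] The elements $W^{(r)}_{ab}$ with $1\le r\le l$ and $1\le a,b\le n$ freely generate $\Wc_R$. For $l>1$, they generate the whole kernel $\Wh_R$ if and only if $R$ is torsion-free.
\item[\rm(ii)] Let $pR=0$ for a prime $p$. The restricted monomials in the modes of the $W^{(r)}_{ab}$ form a basis of $\Wh_R$ over the polynomial algebra in the coefficients of the series $X^{ij}_{ab}(t)$. The intersection of this algebra with $\Wc_R$ is the polynomial algebra in the coefficients of the series $Z^{(r)}_{ab}(t)$, $r\ge1$, and the same monomials form a basis of $\Wc_R$ over it.
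\end{enumerate}
\end{thm}

Let $\nu$ be the Miura transformation, that is, the restriction to $\Wc_R$ of the homomorphism which sends $E^{ij}$ to zero for $i<j$.

\begin{cor}\label{cor:miura}
The map $\nu$ is injective for every $R$, and
\[
\sum_{r=0}^l\nu(W^{(r)})(\alpha\tau)^{l-r}=\big(\alpha\tau+E^{11}[-1]\big)\cdots\big(\alpha\tau+E^{ll}[-1]\big).
\]
If $pR=0$, then also
\[
\sum_{r=0}^l\nu\big(Z^{(r)}(t)\big)\,\partial^{\,l-r}=\big(\partial+X^{11}(t)\big)\cdots\big(\partial+X^{ll}(t)\big).
\]
In particular, the coefficients of the second product are central elements of the vertex algebra generated by those of the first.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Complete a family $L^{ij}$ to a block matrix $L$ by putting $L^{i+1,i}=-1$ and zeros further below. Define $u_l=1$ and $u_{i-1}=\sum_{j\ge i}L^{ij}u_j$. Then $u_0={\rm cdet}\,L$, and $u=(u_1,\dots,u_l)^t$ is the unique block column with $u_l=1$ for which $Lu$ vanishes below its first entry. Moreover,
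\begin{equation}\label{Lu}
Lu=(u_0,0,\dots,0)^t.
\end{equation}

We first check that $QW^{(r)}=0$ over $A$. This is the calculation of \cite{am}, which we repeat to allow an arbitrary $k'$. For $i<j$ let $\Gamma^{ij}$ be the matrix of the elements $\gamma$ dual to the matrix units of the block $(i,j)$, and set $\Gamma^{ij}=0$ for all other indices. Formula \eqref{QI} becomes
\[
QE^{ij}=\sum_{i\le c<j}E^{ic}[-1]\,\Gamma^{cj}-\sum_{i<c\le j}\Gamma^{ic}[-1]\,E^{cj}
+\alpha\,\Gamma^{ij}[-2]\vac+\Gamma^{i,j+1}-\Gamma^{i-1,j}.
\]
Here the coefficient in \eqref{QI} equals $k+n(l-j+i-1)$, and interchanging the factors in the first sum adds $n(j-i)$.

Apply the $(-1)$-mode of this expression to $u_j$, viewed as a matrix over $V_A[\tau]$. The matrix $u_j$ involves only blocks with both indices greater than $j$. So the nonnegative modes arising from the normally ordered products annihilate it, except for the modes of diagonal matrix units. In the entry $(a,b)$ these occur in the combination $\Gamma^{ij}_{ab}[-m-2]\big(E^{ii}_{aa}[m]-E^{jj}_{bb}[m]\big)$. It also annihilates $u_j$, since $\kappa_{\rm b}$ takes the same value $k'-1$ on any two diagonal matrix units from different blocks. Writing $\Gamma$ for the block matrix $(\Gamma^{ij}[-1])$, we get
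\[
[Q,L^{ij}]\,u_j=(L\Gamma-\Gamma L)^{ij}\,u_j.
\]
By \eqref{Lu} we have $\Gamma Lu=0$. If $Qu_j=-(\Gamma u)_j$ for all $j\ge i$, as is the case for $i=l$, then
\[
Qu_{i-1}=(L\Gamma u)_i-\sum_{j\ge i}L^{ij}(\Gamma u)_j.
\]
The right hand side is $-(\Gamma u)_{i-1}$ for $i>1$ and zero for $i=1$. Thus $Qu_0=0$.

The element $W^{(r)}_{ab}$ has weight $r$ and leading term $\bar y^{(r)}_{ab}[-1]$. Part (i) now follows from \eqref{cent}, Theorem~\ref{thm:int} and Corollary~\ref{cor:coh}.

For (ii), note that $\chi^{(p)}=\chi$ and that the coefficients of the $X^{ij}_{ab}(t)$ are the operators \eqref{xi}. By Theorem~\ref{thm:mod}, it remains to find generators of $\Zc$. Use the trace form to regard $X\in\Yc$ as a block matrix, and put $L=\partial+X$. The gauge action at the level $\theta$ is $L\mapsto g^{-1}Lg$, where $g$ is block upper unitriangular. The column $g^{-1}u$ has last entry $1$, and $g^{-1}$ fixes the right hand side of \eqref{Lu}. Hence ${\rm cdet}\,L$ is gauge invariant. The coefficient of $t^{m-1}\partial^{\,l-r}$ in its entry $(a,b)$ is weight-homogeneous, with leading term $\bar y^{(r)}_{ab}[-m]$. The restrictions of these coefficients to $\Sc$ are therefore free generators of the ring of functions on $\Sc$. By Lemma~\ref{lem:ds} the coefficients freely generate $\Zc$, and $\xi$ takes them to those of the $Z^{(r)}_{ab}(t)$.
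\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:miura}]
The two formulas follow from the definition of ${\rm cdet}$. For injectivity, suppose first that $R$ is an algebraically closed field and $\nu(v)=0$. By Lemma~\ref{lem:sym}, $\sigma(v)$ vanishes on all $G_+[[t]]$-translates of $\chi+\g_0^*[[t]]$, for the action with $\theta=0$. The action map $G_+\times(\chi+\g_0^*)\to\chi+\bb^*$ is \'etale at $(1,\chi+\lambda)$, because the matrix \eqref{tri} is invertible. So it is dominant on jets of every order, and $v=0$. Thus, on each weight space, $\nu$ is a map of finite free $A$-modules which is injective over every residue field. Such a map is split injective, so it stays injective after any base change.
\end{proof}

\begin{example}
Take $n=1$, $l=2$, $k'=1$ and $p=2$. Write $e_{ab}$ for $I^{e_{ab}}$ and omit the vacuum vector. The generators of $\Wc_R$ are
\[
W^{(1)}=e_{11}[-1]+e_{22}[-1],\qquad
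W^{(2)}=e_{11}[-1]\,e_{22}[-1]+e_{21}[-1]+(k+1)\,e_{22}[-2].
\]
The vector $e_{21}[-1]^2$ is annihilated by $Q$. It does not lie in $\Wc_R$, since $\bar e_{21}[-1]$ is not gauge invariant. The second determinant completes it to
\begin{align*}
Z^{(2)}(0)={}&\big(e_{11}[-1]^2+e_{11}[-2]\big)\big(e_{22}[-1]^2+e_{22}[-2]\big)+e_{21}[-1]^2\\
&+(k^2+k)\big(e_{22}[-2]^2+e_{22}[-4]\big).
\end{align*}
By Theorem~\ref{thm:rec}, this central element belongs to $\Wc_R$. A direct calculation gives
\begin{align*}
Z^{(1)}(0)={}&W^{(1)}[-1]^2+W^{(1)}[-2],\\
Z^{(2)}(0)={}&W^{(2)}[-1]^2+W^{(1)}[-1]\,W^{(2)}[-2]+W^{(1)}[-2]\,W^{(2)}[-1]\\
&+k\,W^{(1)}[-1]\,W^{(1)}[-3]+k\,W^{(2)}[-3].
\end{align*}
\end{example}

\end{document}
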